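# Homological stability for reflection factorizations in arbitrary Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hurwitz orbits of reflection factorizations are the connected components of Hurwitz spaces. We study the higher homology of these spaces for all Coxeter groups of finite rank, including infinite ones. We show that the complex of ways to split off pairs of equal factors from a factorization is highly connected, in a range that depends only on the number of factors and the length of their product. We deduce integral homological stability for the factorizations of a Coxeter element, with a slope independent of the group. We also determine the stable rational homology, which depends only on the odd Coxeter graph.

## 1. Introduction

Let $(W,S)$ be a Coxeter system of finite rank $n$, with length function $\ell$ and set of reflections $T$. By Matsumoto's theorem, braid moves connect all reduced words of an element. In the dual approach of Bessis [Bes03] one factors elements into arbitrary reflections, and the role of braid moves is played by the *Hurwitz moves*
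$$(\dots,t,t',\dots)\longmapsto(\dots,tt't,t,\dots).$$
These define an action of the braid group $\mathcal B_m$ on factorizations of length $m$.

Lewis and Reiner [LR16] proved that in a finite Coxeter group every non-reduced factorization is Hurwitz equivalent to one ending in a pair $(t,t)$. Wegener and Yahiatene gave a uniform proof and observed that the statement fails in infinite groups [WY21]. They also showed that it holds in every Coxeter group for factorizations of $w$ with more than $\ell(w)$ factors [WY19, Lemma 2.3].

Regard a factorization $f$ as the monodromy of a branched cover of a disc, and fix a conjugacy class $C\subseteq T$. A way of splitting off a pair $(t,t)$ with $t\in C$ gives a *matching arc* between two branch points. Disjoint matching arcs form a simplicial complex $Z(f)$. The results above say when such arcs exist. Our first theorem is an analogue in all degrees.

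**Theorem 1.1.** *Let $w\in W$, and let $f$ be a reflection factorization of $w$ with $N$ factors in $C$. Then $\widetilde H_i(Z(f);\mathbb Z)=0$ whenever $N\ge \ell(w)+26(i+2)$.*

Let $\nu=(\nu_C)$ be a family of natural numbers indexed by the conjugacy classes of reflections, with sum $m$. Let $\mathrm{Fac}_\nu(w)$ be the set of reflection factorizations of $w$ that generate $W$ and have $\nu_C$ factors in each class $C$. The *Hurwitz space* $X_\nu(w)$ is the homotopy quotient of $\mathrm{Fac}_\nu(w)$ by $\mathcal B_m$. Its components are the Hurwitz orbits, and each is a classifying space for the corresponding stabilizer.

Let $h(w)$ be the supremum of the lengths $h$ of chains of reflection subgroups $H_0<\dots<H_h=W$ with $w\in H_0$. It is $0$ for Coxeter elements, and it is finite whenever $W$ is finite.

**Theorem 1.2.** *Suppose that $h(w)<\infty$, and let $t\in C$. Appending $(t,t)$ induces an isomorphism*
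$$H_i(X_\nu(w);\mathbb Z)\longrightarrow H_i(X_{\nu+2C}(w);\mathbb Z)$$
*whenever $\nu_C\ge\ell(w)+26(i+h(w)+2)$.*

Homological stability for Hurwitz spaces of finite groups was proved by Ellenberg, Venkatesh and Westerland [EVW16] under a non-splitting hypothesis, and by Landesman and Levy [LL25] in general. The constants in [LL25] depend on the size of the conjugacy class. Ma [Ma26] gives explicit rational ranges for finite racks. These results require finite conjugacy classes, so they do not apply to infinite irreducible Coxeter groups. Those groups are our main concern.

The *odd Coxeter graph* has vertex set $S$, with an edge joining $s\neq s'$ when $m_{ss'}$ is odd. Let $k_0$ be its number of components and $k_1$ its first Betti number.

**Theorem 1.3.** *There is a simply connected space $Y_W$, rationally equivalent to a wedge of $k_0$ two-spheres and $k_1$ three-spheres, with the following property. If $h(w)<\infty$ and $\nu_C\ge\ell(w)+26(i+h(w)+2)$ for all $C$, then every component $X$ of $X_\nu(w)$ satisfies*
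$$H_i(X;\mathbb Z)\cong H_i(\Omega_0^2Y_W;\mathbb Z).$$

For finite $W$ we have $k_1=0$, and the rational answer is the homology of a coloured configuration space, in agreement with [LL25]. In infinite groups, cycles in the odd Coxeter graph contribute further classes.

Two factorizations of a Coxeter element are Hurwitz equivalent exactly when they have the same multiset of conjugacy classes [LR16, WY19]. Our results extend this from $H_0$ to all homology groups.

**Corollary 1.4.** *Let $f$ be a reflection factorization of a Coxeter element, with at least $n+26(i+2)$ factors in each conjugacy class. Then*
$$H_i\big(\mathrm{Stab}_{\mathcal B_m}(f);\mathbb Q\big)\cong H_i\Big(\Omega^2_0\big(\textstyle\bigvee_{k_0}S^2\vee\bigvee_{k_1}S^3\big);\mathbb Q\Big).$$

Theorem 1.1 holds for every element, whereas Theorems 1.2 and 1.3 need $h(w)<\infty$. This excludes, for instance, the identity of an infinite group. We have not tried to optimize the constant $26$.

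The proof of Theorem 1.1 lifts the monodromy to the universal Coxeter group, at the cost of extra punctures that carry the relations of $W$. The universal group acts on a tree, and convexity produces many disjoint arcs (Section 3). Each arc is either a matching arc or lets a branch point absorb an extra puncture. Section 4 organizes these absorptions in families, using the $E_2$-cell attachments of [KM18, GKRW18]. Sections 5 and 6 deduce the other results.

## 2. Background

### 2.1. Matching arcs

Let $D$ be a square with $m$ marked interior points, called *dots*, and a base point on the bottom edge. A tuple $f\in(T\cup\{1\})^m$ defines a monodromy homomorphism $\pi_1(D\setminus\text{dots})\to W$. The mapping class group $\mathcal B_m$ acts by Hurwitz moves. We allow *trivial dots*, with entry $1$, for the sake of inductions.

A dot is *active* if its entry lies in $C$. A *matching arc* is an embedded arc joining two active dots, with no dot in its interior, such that the loop around it has trivial monodromy. The simplices of $Z(f)$ are the isotopy classes of systems of disjoint matching arcs. Disjointness always includes endpoints.

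Collapsing the arcs of a simplex $\sigma$ to trivial dots gives a tuple $f\setminus\sigma$ with the same product. The link of $\sigma$ is $Z(f\setminus\sigma)$.

### 2.2. Simplicial complexes

Write $|\sigma|$ for the number of vertices of a simplex, and allow $\sigma=\emptyset$. Let $\mathrm{Ch}(K)$ be the augmented chain complex of $K$, with $\sigma$ in degree $|\sigma|$. Let $d(K)\in\mathbb N\cup\{\infty\}$ be the least degree in which it has homology. Thus $d(K)\ge k$ means that $\widetilde H_i(K)=0$ for $i\le k-2$. For a poset we use its order complex.

We use three standard facts.

1. We have $d(K*K')\ge d(K)+d(K')$.
2. Let $K'\subseteq K$ be a full subcomplex. Filter $\mathrm{Ch}(K)$ by the number of vertices outside $K'$. The quotients are sums of the complexes $\mathrm{Ch}(K'\cap\mathrm{Lk}\,\sigma)$, shifted by $|\sigma|$, where $\sigma$ has no vertex in $K'$.
3. Let $\widehat K$ be a *complete join* over $K$, obtained by giving each vertex a nonempty set of possible decorations [HW10]. Then
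$$d(K)\ge d(\widehat K)\ge\min_\sigma\big(|\sigma|+d(\mathrm{Lk}\,\sigma)\big).$$
Indeed, choosing one decoration per vertex splits $\mathrm{Ch}(\widehat K)$ into $\mathrm{Ch}(K)$ and shifted copies of chain complexes of links.

The next lemma is a form of the nerve argument.

**Lemma 2.1.** *Let $x\mapsto K_x$ be a functor from a poset $\mathcal Q$ to simplicial complexes over $K$, with $d(K_x)\ge k$ for all $x$. Suppose that each simplex $\tau$ of $K$ has a subposet $\mathcal Q_\tau$ such that:*

- *$\mathcal Q_\tau$ shrinks as $\tau$ grows, and $d(\mathcal Q_\tau)\ge k-|\tau|$;*
- *$\tau$ lifts to $K_x$ for $x\in\mathcal Q_\tau$, compatibly with faces and with the functor.*

*Then $d(K)\ge k$.*

*Proof.* Let $E$ be the homotopy colimit of the complexes $\mathrm{Ch}(K_x)$. It has no homology below degree $k$. Let $E'$ be the total complex generated by the pairs consisting of a simplex $\tau$ and a nonempty chain in $\mathcal Q_\tau$. The lifts factor the augmentation $E'\to\mathrm{Ch}(K)$ through $E$.

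The cone of the augmentation is filtered by the complexes $\mathrm{Ch}(\mathcal Q_\tau)$ shifted by $|\tau|$. So the augmentation is surjective on homology below degree $k$, and it is also zero there. ∎

**Corollary 2.2.** *Let $K\subseteq M$ and $r\ge k$. Suppose that $d(\mathrm{Lk}_M\sigma)\ge k$ whenever $|\sigma|<r$. Suppose that each simplex $\sigma$ of $M$ with $|\sigma|\ge r$ has a subcomplex $K_\sigma\subseteq K$ with $d(K_\sigma)\ge k$, increasing with $\sigma$ and containing all faces of $\sigma$ that lie in $K$. Then $d(K)\ge k$.*

*Proof.* Take $\mathcal Q_\tau=\{\sigma\supseteq\tau:|\sigma|\ge r\}$. It is obtained from the contractible poset of all $\sigma\supseteq\tau$ by deleting the elements with $|\sigma|<r$ in order of increasing size. Each deleted element has link $\mathrm{Lk}_M\sigma$. Mayer–Vietoris gives $d(\mathcal Q_\tau)\ge k$, and Lemma 2.1 applies. ∎

**Lemma 2.3** (Skipper–Wu [SW21]). *On a connected orientable surface with $a$ marked points, the complex of disjoint discs each containing exactly $j\ge2$ marked points has $d\ge\lfloor(a+1)/(2j-1)\rfloor$.*

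For $j=2$ this is the complex of disjoint arcs of [BFMWZ16]. The bound passes to noncompact surfaces by exhaustion.

## 3. Arcs and the universal Coxeter group

Let $G=\langle S\mid s^2=1\ (s\in S)\rangle$. Let $\pi:G\to W$ be the projection, and $G_0$ its kernel. Let $\mathcal T$ be the Cayley tree of $G$, with edges of length one. Each element of the set $\widehat T$ of reflections of $G$ fixes exactly one point of $\mathcal T$, the midpoint of an edge. Call $u\in\widehat T$ active if $\pi(u)\in C$.

Let $\Lambda\subseteq G_0$ be the set of conjugates of the elements $(ss')^{m_{ss'}}$ with $s\ne s'$ and $m_{ss'}<\infty$. It is closed under inversion and generates $G_0$. Each $r\in\Lambda$ translates along an axis, whose stabilizer $D_r$ is infinite dihedral.

We consider the following data.

- A compact connected planar surface $\Sigma$ with finitely many dots.
- A $G$-cover $\widetilde\Sigma\to\Sigma$ branched at the dots, with local monodromies in $\widehat T$.
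- A set of boundary circles with monodromy in $\Lambda$, called *relator circles*.
- An equivariant map $g_0:\partial\widetilde\Sigma\to\mathcal T$. On each component it is constant at a vertex or runs along an edge path without stopping. Over a relator circle it maps each component homeomorphically onto the corresponding axis.

A *leg* is a point of $\partial\Sigma$ whose lifts map to midpoints. Let $N$ be the number of active dots, and $L$ the number of legs that are not on relator circles.

Matching arcs are defined as before, using the monodromy in $G$. A *spoke* is an arc from an active dot to a leg on a relator circle with the following property: on a lift of the arc, the reflection fixing the initial point also fixes the image under $g_0$ of the endpoint.

Let $\mathcal A$ be the complex of disjoint matching arcs and spokes, up to isotopy fixing endpoints. Let $\mathcal Z\subseteq\mathcal A$ consist of the systems with at most one spoke on each relator circle.

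**Proposition 3.1.** *Every simplex $\sigma$ of $\mathcal A$ satisfies $d(\mathrm{Lk}_{\mathcal A}\sigma)\ge(N-L-2|\sigma|)/4$.*

*Proof.* Represent all arcs by geodesics, so that simplices are realized disjointly. For a simplex $\tau$, let $\mathcal G_\tau$ be the set of continuous equivariant maps $g:\widetilde\Sigma\to\mathcal T$ that extend $g_0$ and send each lift of each arc of $\tau$ into an open edge. This set is nonempty: make $g$ constant on these lifts, and extend using the contractibility of $\mathcal T$.

Give $\mathcal G_\tau$ the supremum metric. Moving pointwise along geodesics towards a fixed element preserves $\mathcal G_\tau$ and does not increase distances. Hence the complex of finite subsets of $\mathcal G_\tau$ of diameter less than $1/2$ is contractible, because on a finite subcomplex sufficiently small steps of this homotopy are contiguous.

Let $\mathcal Q$ be the poset of nonempty finite subsets $x\subseteq\mathcal G_\sigma$ of diameter less than $1/2$, ordered by reverse inclusion. Let $U(x)\subseteq\Sigma$ be the open set of points whose lifts are sent into open edges by every $g\in x$. It contains all dots, all legs and the arcs of $\sigma$.

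Let $K_x$ be the complex of disjoint matching arcs and spokes in $U(x)\setminus\sigma$, up to isotopy in that set. For $\tau\in\mathrm{Lk}_{\mathcal A}\sigma$, the subposet of all $x\subseteq\mathcal G_{\sigma\cup\tau}$ is contractible, and $\tau$ lifts to $K_x$ for these $x$. By Lemma 2.1, it suffices to bound $d(K_x)$.

Fix $g\in x$, and let $V$ be a component of $U(x)$ containing an active dot. A component $\widetilde V$ over $V$ maps into one open edge. Thus $\widetilde V\to V$ is a double cover branched at the dots, and all dots in $V$ are active. Every arc in $V$ between two dots is matching. Every arc in $V$ from a dot to a leg on a relator circle is a spoke.

*The total number of dots and legs in $V$ is even.* To see this, let $J\subseteq\Sigma$ be the image of the preimage under $g$ of the midpoints. It is compact, and it lies in $U(x)$ by the diameter condition. So $J\cap V$ lies in the relative interior of a compact subsurface $V_0\subseteq V$. The two halves of the edge trivialize the double cover away from $J$. Along $\partial V_0$ this trivialization switches exactly at the legs. The total boundary monodromy equals the number of dots modulo two, which proves the claim.

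The surface $V\setminus\sigma$ is connected. Its number of dots and legs is still even, since each arc of $\sigma$ in $V$ uses two of them. Suppose that it has $a$ dots.

If $a\ge2$, filter its arc complex by the number $p$ of spokes. By Lemma 2.3, this complex has
$$d\ge\min_p\big(p+\lfloor(a-p+1)/3\rfloor\big)\ge\lfloor(a+1)/3\rfloor\ge a/4.$$
If $a=1$, there is an unused leg. Either there is a spoke, so that $d\ge1$, or $V$ contains one of the $L$ other legs.

The complex $K_x$ is the join of these complexes, and at least $N-2|\sigma|$ active dots are unused. The bound follows. ∎

Many spokes may end on the same relator circle. The next lemma handles this independently of the labels $m_{ss'}$. The device of adding larger subsurfaces that contain the desired objects also appears in [Put19].

**Lemma 3.2.** *Let $\Sigma$ be an annulus with one relator circle, of monodromy $r$, and $a\ge1$ dots, all active. If the monodromy group lies in $D_r$, then $d(\mathcal Z)\ge a/11$.*

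*Proof.* Every disc with three dots contains a matching arc. Indeed, identify the reflections of $D_r$ with integers by their positions on the axis. Hurwitz moves act on the two consecutive differences of a triple by elementary matrices. The Euclidean algorithm makes one difference zero.

Let $M$ be the complex of disjoint systems consisting of a simplex of $\mathcal Z$ and some discs with three dots. For $\sigma\in M$, let $K_\sigma$ be the join of its arcs and of the complexes of matching arcs inside its discs. Then $d(K_\sigma)\ge|\sigma|$.

If $|\sigma|<k$, filter $\mathrm{Lk}_M\sigma$ by the number $p$ of arcs. Lemma 2.3 gives
$$d(\mathrm{Lk}_M\sigma)\ge\min_p\big(p+\lfloor(a-3k+4-2p)/5\rfloor\big)\ge\lfloor(a-3k+4)/5\rfloor.$$
This is at least $k$ if $a\ge8k-4$. Corollary 2.2 therefore gives $d(\mathcal Z)\ge\lfloor(a+4)/8\rfloor$, which is at least $a/11$ for $a\ge11$.

For smaller $a$ it suffices that $\mathcal Z$ is nonempty. Any arc from a dot to the relator circle becomes a spoke after sliding its endpoint. ∎

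**Proposition 3.3.** *Every simplex $\sigma$ of $\mathcal Z$ satisfies $|\sigma|+d(\mathrm{Lk}_{\mathcal Z}\sigma)\ge\lfloor(N-L)/26\rfloor$.*

*Proof.* First let $\sigma=\emptyset$, and suppose that $N-L\ge26k$. For $\tau\in\mathcal A$, take a regular neighbourhood of $\tau$ and of the relator circles that it meets. Let $K_\tau\subseteq\mathcal Z$ be the complex of systems that can be isotoped into this neighbourhood.

The components of the neighbourhood are discs around matching arcs and annuli as in Lemma 3.2. Hence $d(K_\tau)\ge|\tau|/11$. If $|\tau|<11k$, Proposition 3.1 gives $d(\mathrm{Lk}_{\mathcal A}\tau)\ge k$. Corollary 2.2 now gives $d(\mathcal Z)\ge k$.

For general $\sigma$, remove the corresponding neighbourhood from $\Sigma$. A matching arc is replaced by a boundary circle with trivial monodromy, which needs no legs. A spoke and its relator circle are replaced by a circle with monodromy $ru$, where $u$ is a reflection in $D_r$. This is again a reflection, so one leg suffices. Thus the link is the complex $\mathcal Z$ of a surface for which $N-L$ has dropped by $2|\sigma|$. ∎

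**Remark 3.4.** Regard a relator circle as a puncture. Then spokes correspond bijectively to isotopy classes of arcs from an active dot to this puncture along which the two monodromies satisfy $u\in D_r$. Indeed, there is a unique way to slide the endpoint to a leg fixed by $u$.

## 4. Cell attachments and matching arcs

### 4.1. Algebras of configurations

A *crossed $G$-space* is a $G$-space $V$ with a locally constant equivariant map $\deg:V\to G$, where $G$ acts on itself by conjugation. The group $\mathcal B_k$ acts on $V^k$ by $(x,y)\mapsto(\deg(x)y,x)$.

Let $\mathcal C_k$ be the space of unordered configurations of $k$ little squares in $D$, and $\widetilde{\mathcal C}_k$ its universal cover. Put
$$F_G(V)=\coprod_k\widetilde{\mathcal C}_k\times_{\mathcal B_k}V^k.$$
A point of this space is a configuration of labelled squares, together with a $G$-cover of the complement that is trivialized along the bottom edge. The monodromy around a square is the degree of its label. The functor $F_G$ is a monad, and its algebras are the $E_2$-algebras in crossed $G$-spaces.

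We use cell attachments for these algebras, as in [KM18, GKRW18]. A point of a cellular algebra is a configuration of squares labelled in open cells. When a label reaches the boundary of its cell, its square is replaced by the configuration given by the attaching map.

Suppose that the cells have heights which the attaching maps do not increase. Then total height filters the algebra by cofibrations. In the filtration quotients, the parts of attaching maps that lower the height are collapsed. If all attaching maps lower the height, the quotients are Thom spaces over the free algebra on the centres of the cells.

Let $V$ be a crossed set and $E\to V\times V$ a map of crossed sets, where the degree of a pair is the product of its degrees. Attach cylinders $E\times[0,1]$ to $F_G(V)$ along $E\times\{0\}$, sending a pair to two squares placed side by side. Call the resulting algebra $F_G(V;E)$. It deformation retracts onto $F_G(V)$. Let $\partial F_G(V;E)$ consist of the configurations with some label in $E\times\{1\}$.

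For $v\in V^k$, let $K_v$ be the complex of disjoint decorated arcs between the $k$ points. A decoration consists of a framing, that is, a way of making the arc short and horizontal up to homotopy, and an element of $E$ over the resulting pair of labels.

**Lemma 4.1.** *The pullback of the pair $(F_G(V;E),\partial F_G(V;E))$ to $\widetilde{\mathcal C}_k$ has the homology of $\bigoplus_{v\in V^k}\mathrm{Ch}(K_v)$. Consequently, over any union of components of $F_G(V)$, the homology of the pair with any local coefficients vanishes below the minimum of the corresponding numbers $d(K_v)$.*

*Proof.* Filter by the number $p$ of labels in open cylinders. The $p$-th stratum is a bundle of open $p$-cubes over a covering of a configuration space. Doubling the $p$ special strands embeds the fundamental group of each component in $\mathcal B_k$.

The components of the pulled back stratum are therefore open cubes times contractible spaces. They are indexed by a tuple $v$ and $p$ disjoint decorated arcs. The face at $0$ forgets an arc, and the face at $1$ lies in $\partial F_G(V;E)$. This proves the first assertion.

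The pullback of $F_G(V;E)$ has contractible components, so every local system on it is trivial. The second assertion follows from the Cartan–Leray spectral sequence. ∎

The same definitions and lemma apply with $W$ in place of $G$.

### 4.2. A cellular model

Let $R=F_W(T\cup\{1\})$, graded by the number of squares, which we call the *weight*. Let $\pi^*R$ be the $F_G$-algebra whose part of degree $g$ is the part of $R$ of degree $\pi(g)$. Its weight zero part is the discrete group $G_0$.

We construct a cellular algebra $A$ with a weight-preserving map to $\pi^*R$. Write $A_j(g)$ for its part of weight $j$ and degree $g$.

1. Take $0$-cells $\widehat T$ of weight one, one trivial dot of weight one, and $0$-cells $\Lambda$ of weight zero.
2. For each $r\in\Lambda$ and each active reflection $u\in D_r$, attach an *absorption cell*. This is a path from the product of the squares labelled $r$ and $u$ to the single square labelled $ru\in\widehat T$.
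3. Attach free $G$-orbits of cells of positive dimension, weight zero and degree $1$, until $A_0(1)$ is weakly contractible.
4. Attach free $G$-orbits of cells of positive dimension, weight one and degree conjugate into $S\cup\{1\}$, until $A_1(g)$ is weakly contractible for all $g\in S\cup\{1\}$.

Steps 3 and 4 are the usual process of killing homotopy groups in countably many stages. Call their cells *auxiliary*. The map to $\pi^*R$ extends over all cells, because the nonempty parts of $\pi^*R$ of fixed degree and weight at most one are contractible.

Since $A_0(1)$ is connected, multiplication by each $r\in\Lambda$ is a homotopy equivalence. Using these multiplications and conjugation, we see that $A\to\pi^*R$ is a weak equivalence in weights zero and one.

Let $P=G\times(S\cap C)$, with $G$ acting on the first factor and all degrees equal to $1$. Put $P_W=P/G_0$. Give these sets weight one in the next lemma.

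**Lemma 4.2.** *The map*
$$A^+:=A\sqcup F_G(P)\longrightarrow\pi^*F_W\big((T\cup\{1\})\sqcup P_W\big),$$
*where the source is a coproduct of algebras, is a homology isomorphism for all local systems on the target.*

*Proof.* We use the standard resolution of a configuration space by cuts that miss the configuration. For a free algebra, we may replace squares by their centres. The admissible positions of a cut then form a cofinite subset of an interval, so the nerve of their ordered set is contractible. Hence the resolution is a weak equivalence.

For a cellular algebra, give each cell a height exceeding the heights on its boundary. The resolutions respect this filtration, and the filtration quotients are Thom spaces over free algebras. So the resolutions are homology equivalences. The same reduction shows that the configurations in any region that is a disc have the homology of those in a square.

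*Weight one.* Only configurations with one label in $P$ remain to be considered. Fix its square and the total degree, which must lie in $G_0$. Cut along vertical segments from the bottom edge to this square.

Cutting along $p+1$ segments produces $p$ rectangles and one further disc. Each piece carries a weight zero configuration, and $A_0\simeq G_0$. The total degree and the degrees of the rectangles determine the degree of the last piece. Moving a segment across a rectangle multiplies the label in $P$ by the degree of that rectangle, or its inverse.

The resolution therefore has $p$-simplices equivalent to $G_0^p\times P$. It is the bar construction for the action of $G_0$ on $P$. This action is free with quotient $P_W$, as required.

*Weight $j\ge2$.* Pull back both sides along $\widetilde{\mathcal C}_j\to\mathcal C_j$, using the map that records the squares of weight one. Up to homotopy, this fixes these squares on a horizontal line. Cut along vertical lines between consecutive ones.

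The resulting resolution is the iterated bar construction for $j$ copies of $A_1^+$ over $A_0$. By the weight one case, $A_1^+$ has the homology of the discrete set of pairs $(x,g)$, where $x\in(T\cup\{1\})\sqcup P_W$ and $\pi(g)=\deg x$. The group $G_0$ acts freely on this set from either side, by multiplication on $g$.

The bar construction thus has the homology of the discrete set
$$\{(x_1,\dots,x_j,g):\pi(g)=\deg x_1\cdots\deg x_j\}.$$
This is also the homotopy type of the pullback of the target. The map is therefore a homology isomorphism over the universal cover of each component of the target, which proves the lemma. ∎

### 4.3. Matching arcs in $W$

We prove Theorem 1.1 with trivial dots allowed, in the form
$$d(Z(f))\ge\left\lfloor\frac{N-\ell(w)}{26}\right\rfloor. \tag{4.1}$$

*Proof of Theorem 1.1.* Map $(x,s)\in P$ to the pair $(xsx^{-1},xsx^{-1})$. Attach the cylinders $P\times[0,1]$ to $A$ along these pairs, obtaining $\overline A$. Let $\partial\overline A$ consist of the configurations with a label in $P\times\{1\}$. Construct $(\overline R,\partial\overline R)$ from $R$ and $P_W$ in the same way. Each cylinder now counts as two active dots.

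Filter both pairs by the number of cylinder labels. The quotients are Thom spaces over the two sides of Lemma 4.2. Hence
$$(\overline A,\partial\overline A)\longrightarrow\pi^*(\overline R,\partial\overline R)$$
is a homology isomorphism for every local system on the target.

Let $\widehat w\in G$ be given by a reduced word for $w$. Restrict to degree $\widehat w$ and to the components with $m$ dots, of which $N$ are active. Use the local system $\mathbb Z[\mathcal B_m]$. By Lemma 4.1, the target has the homology of $\bigoplus_f\mathrm{Ch}(K_f)$, and $K_f$ is a complete join over $Z(f)$. It therefore suffices to show that the homology of the source vanishes below $\lfloor(N-\ell(w))/26\rfloor$.

Give height zero to the dots and to the cylinders $P\times[0,1]$. Give height one to $\Lambda$ and to the absorption cells. Inductively give each auxiliary cell a height greater than all heights on its boundary, which is possible by compactness. An absorption cell preserves the height at its end $r\cdot u$, and lowers it at its end $ru$.

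Each filtration quotient of $(\overline A,\partial\overline A)$ is thus a wedge of relative Thom spaces over pairs as in Lemma 4.1. Here $V$ consists of the $0$-cells of $A$ and the centres of the auxiliary cells. The set $E$ consists of $P$ and the absorption pairs $(r,u)$.

Consider a tuple $v$ containing $q$ auxiliary labels. The Thom shift is at least $q$. Form a surface as in Section 3 by removing small discs around all points whose labels are not in $\widehat T$. Labels in $\Lambda$ give relator circles. The outer boundary needs $\ell(w)$ legs. An auxiliary label has trivial degree or degree in $\widehat T$, so it needs at most one leg. Trivial dots need none.

This surface has at least $N-q$ active dots, and $L\le\ell(w)+q$. By Remark 3.4, $K_v$ is a complete join over its complex $\mathcal Z$. Proposition 3.3 and Lemma 4.1 show that the corresponding homology vanishes below
$$q+\left\lfloor\frac{N-\ell(w)-2q}{26}\right\rfloor\ge\left\lfloor\frac{N-\ell(w)}{26}\right\rfloor.$$
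This holds for every filtration quotient, and (4.1) follows. ∎

## 5. Stabilization of Hurwitz spaces

Let $H(f)$ be the monodromy group of $f$. Let $Z^\circ(f)\subseteq Z(f)$ consist of the simplices $\sigma$ with $H(f\setminus\sigma)=H(f)$. Let $h(f)$ be the maximal length of a chain of reflection subgroups that contain $w$ and end in $H(f)$. We assume throughout that $h(w)<\infty$.

**Lemma 5.1.** *We have $d(Z^\circ(f))\ge\lfloor(N-\ell(w))/26\rfloor-h(f)$.*

*Proof.* We use induction on $h(f)$. If $h(f)=0$, then $Z^\circ(f)=Z(f)$. In general, filter $\mathrm{Ch}(Z(f))$ by $h(f\setminus\sigma)$. The first subcomplex is $\mathrm{Ch}(Z^\circ(f))$. In the other quotients, the differential only retains faces with the same group $H=H(f\setminus\sigma)$.

Each arc of $\sigma$ has a reflection as its label, well defined up to $H$-conjugacy. Deleting the arc from $\sigma$ adjoins this label to $H$. Let $\tau\subseteq\sigma$ consist of the arcs whose labels lie outside $H$. Then $H(f\setminus\tau)=H$, and the remaining arcs form an arbitrary simplex of $Z^\circ(f\setminus\tau)$.

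The other quotients are therefore sums of complexes $\mathrm{Ch}(Z^\circ(f\setminus\tau))$ shifted by $|\tau|$, with $h(f\setminus\tau)<h(f)$. By induction, their homology vanishes below
$$|\tau|+\left\lfloor\frac{N-2|\tau|-\ell(w)}{26}\right\rfloor-h(f)+1\ge\left\lfloor\frac{N-\ell(w)}{26}\right\rfloor-h(f)+1.$$
The long exact sequence and (4.1) give the result. ∎

Now suppose that $H(f)=W$, and fix $t\in C$. Mark finitely many disjoint intervals on the bottom edge, at least one. A *tethered pair* is an embedded path that starts in a marked interval, passes through one dot and ends at another, such that both dots have monodromy $t$ along the path. Its last segment is a matching arc.

Let $\mathcal Y(f)$ be the complex of disjoint tethered pairs whose matching arcs form a simplex of $Z^\circ(f)$. Put
$$b(f)=N-\ell(w)-26h(w).$$
Tethers are used here as in [HV17]. The sliding argument below is the mutual link trick of [BFMWZ16].

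**Proposition 5.2.** *If $b(f)\ge26(j+1)$, then $H_j(\mathrm{Ch}(\mathcal Y(f)))=0$.*

*Proof.* We use induction on $j$, for all tuples and all choices of intervals. Let $M$ be the complex of disjoint systems of tethered pairs and untethered matching arcs, such that all the matching arcs together form a simplex of $Z^\circ(f)$.

Cutting along $p$ tethered pairs leaves a disc with $N-2p$ active dots and product $w$. Filtering by $p$ and using Lemma 5.1 gives $d(M)\ge j+1$.

Now filter $M$ by the number $p$ of untethered arcs. The quotients are the complexes $\mathrm{Ch}(\mathcal Y(f\setminus\sigma))$, shifted by $p=|\sigma|$. The group we want to compute is the term with $p=0$, and it must be killed by differentials. Their sources are subquotients of sums of the groups $H_{j+1-p}(\mathrm{Ch}(\mathcal Y(f\setminus\sigma)))$. For $p\ge2$ these vanish by induction, since $26(p-1)\ge2p$.

It remains to show that, for each vertex $\beta$ of $Z^\circ(f)$, the map $\mathcal Y(f\setminus\beta)\to\mathcal Y(f)$ is zero on $H_j(\mathrm{Ch}(-))$.

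Choose a tether $\lambda$ that makes $\beta$ a tethered pair. One exists because the complement of $\beta$ has monodromy group $W$: pushing $\beta$ around a loop conjugates its label by the monodromy of that loop.

Let $z$ be a cycle of degree $j$ in $\mathrm{Ch}(\mathcal Y(f\setminus\beta))$, represented by paths transverse to $\lambda$. If there are crossings with $\lambda$, take the one nearest to $\beta$, and let $v$ be the path containing it. Slide this part of $v$ along $\lambda$ and over the whole of $\beta$, obtaining $v'$. The loop around $\beta$ has trivial monodromy, so $v'$ is again a vertex.

Write $z=v*c+z'$, where $z'$ does not involve $v$. Cut the disc along $v$, $\beta$ and the segment of $\lambda$ between them, splitting the marked interval at the foot of $v$. This gives a tuple $f'$ with $b(f')=b(f)-4$, and $c$ is a cycle of degree $j-1$ in $\mathrm{Ch}(\mathcal Y(f'))$.

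By induction $c$ bounds there. Both $v$ and $v'$ are joined to all of $\mathcal Y(f')$, so $z$ is homologous to $v'*c+z'$. This removes one crossing.

After finitely many steps the cycle misses $\lambda$. It is then coned off in $\mathcal Y(f)$ by the tethered pair $\lambda\cup\beta$. ∎

*Proof of Theorem 1.2.* Use one marked interval, and order the tethered pairs of a simplex by their feet. Put $b=\nu_C-\ell(w)-26h(w)$, and consider the $\mathcal B_m$-complex
$$\bigoplus_{f\in\mathrm{Fac}_\nu(w)}\mathrm{Ch}(\mathcal Y(f)).$$

A braid carries any system of $p$ tethered pairs to the standard system on the last $2p$ dots, whose stabilizer is $\mathcal B_{m-2p}$. So the term of degree $p$ is induced from the $\mathcal B_{m-2p}$-module $\mathbb Z[\mathrm{Fac}_{\nu-2pC}(w)]$. We obtain a spectral sequence
$$E^1_{p,q}=H_q(X_{\nu-2pC}(w)).$$
By Proposition 5.2, its limit is zero for $p+q<\lfloor b/26\rfloor$.

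The $p$ face maps differ by braids on the last $2p$ strands. These commute with $\mathcal B_{m-2p}$ and fix every tuple ending in $2p$ copies of $t$. Thus $d^1$ is the stabilization map for odd $p$, and zero for even $p$.

We show by induction on $i$ that $H_i(X_{\nu-2C}(w))\to H_i(X_\nu(w))$ is surjective for $b\ge26(i+1)$ and injective for $b\ge26(i+2)$. Its cokernel and kernel are $E^2_{0,i}$ and $E^2_{1,i}$. For $q<i$, the induction hypothesis gives $E^2_{p,q}=0$ in the following cases:

- $p$ is even and $b-2p\ge26(q+1)$;
- $p$ is odd and $b-2p+2\ge26(q+2)$.

If $b\ge26(i+1)$, these cases include all terms with $p+q=i+1$ and $p\ge2$. If $b\ge26(i+2)$, they include all terms with $p+q=i+2$ and $p\ge3$. These are exactly the possible sources of higher differentials into $E^2_{0,i}$ and $E^2_{1,i}$, respectively. The limit vanishes in the relevant degree, so the claim follows. Applying it to $\nu+2C$ proves the theorem. ∎

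## 6. The stable homology

We now use $R=F_W(T)$, without trivial dots, and regard it as a topological monoid by horizontal juxtaposition.

Its classifying space $BR$ is the *rack space* of $T$ [RW19, §5.2]. This is the cubical complex with $k$-cubes $T^k$. The two faces at an entry $t$ delete it, one of them also conjugating the subsequent entries by $t$. The identification models $BR$ by configurations in a strip that may disappear at either end, and stretches the strip horizontally. It does not use finiteness of $T$.

The monoid in the following proof is that of Clauwens [Cla10]. For related double deloopings see [EVW12, Bia21].

*Proof of Theorem 1.3.* The classes $x_t=t\cdot t$ are central in the Pontryagin ring $H_*(R)$, because they have trivial degree. The monoid $\pi_0R$ is generated by $T$, so inverting all the $x_t$ inverts $\pi_0R$. The group completion theorem [MS76] gives
$$H_*(R)[x_t^{-1}:t\in T]\cong H_*(\Omega BR).$$

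Multiplication by $\prod_{s\in S}x_s$ makes every factorization generating. So the part of this localization of degree $(w,\nu)$ is a colimit of the groups $H_*(X_{\nu'}(w))$ along stabilization maps. Under our hypothesis, Theorem 1.2 makes all these maps isomorphisms on $H_0$ and $H_i$. Each component of $X_\nu(w)$ therefore has the same $H_i$ as $\Omega_0BR$.

Let $\mathcal M$ be the topological monoid obtained from $W$ by adjoining, equivariantly for conjugation, a path from $t$ to $1$ for each $t\in T$. Moving all elements of $W$ to the right shows that $\mathcal M$ is a cubical complex with $k$-cubes $T^k\times W$. It is a connected $W$-cover of the rack space. Put $Y_W=B\mathcal M$. This space is simply connected, and
$$\Omega_0BR\simeq\Omega_0\mathcal M\simeq\Omega_0^2Y_W.$$

Write $\mathrm{Fr}(Q)$ for the free monoid on a space $Q$. By construction, $\mathcal M$ is the homotopy pushout of monoids
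$$W\longleftarrow\mathrm{Fr}(T\times\{0,1\})\rtimes W\longrightarrow\mathrm{Fr}(T\times[0,1])\rtimes W.$$
Classifying spaces preserve homotopy pushouts, and $B\mathrm{Fr}(Q)\simeq\Sigma(Q_+)$. This gives a cofibre sequence
$$BW\longrightarrow Y_W\longrightarrow\Sigma^2\big((T_{hW})_+\big).$$

Coxeter groups are rationally acyclic, since they act on their contractible Davis complexes with finite stabilizers and contractible quotients. The infinite rank case follows by a direct limit.

The homotopy quotient $T_{hW}$ is the disjoint union of the classifying spaces of the reflection centralizers, one for each component of the odd Coxeter graph. By Brink's theorem [Bri96, All11], such a centralizer is the semidirect product of a normal Coxeter subgroup and the fundamental group of that component. Hence $T_{hW}$ has the rational homology of the odd Coxeter graph.

It follows that the reduced rational homology of $Y_W$ is $\mathbb Q^{k_0}$ in degree two, $\mathbb Q^{k_1}$ in degree three, and zero otherwise. For a simply connected space, the Hurewicz map is surjective in these two degrees. So a map from the stated wedge of spheres to $Y_W$ is a rational equivalence. ∎

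*Proof of Corollary 1.4.* Let $c$ be a Coxeter element, so that $\ell(c)=n$. By [WY19, Lemma 2.3], every reflection factorization of $c$ is Hurwitz equivalent to one that begins with a reduced reflection factorization of $c$. The latter generates $W$ by [BDSW14, Theorem 1.3]. Thus $c$ lies in no proper reflection subgroup, and $h(c)=0$. Apply Theorem 1.3 to the component of $f$. ∎

**Example 6.1.** In the stable range, the abelianization of the Hurwitz stabilizer has rank $\binom{k_0+1}{2}+k_1$, which is the rank of $\pi_3Y_W$. If all $m_{ss'}$ with $s\neq s'$ equal $3$, this rank is $1+\binom{n-1}{2}$. For a connected simply laced diagram that is a tree, it is $1$.

**Question 6.2.** Does Theorem 1.2 hold for every $w\in W$, with $h(w)$ replaced by a function of $\ell(w)$ and $n$? Finiteness of $h(w)$ enters the proof only through Lemma 5.1.

## References

[All11] D. Allcock, *Reflection centralizers in Coxeter groups*, arXiv:1106.3822.

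[BDSW14] B. Baumeister, M. Dyer, C. Stump, P. Wegener, *A note on the transitive Hurwitz action on decompositions of parabolic Coxeter elements*, Proc. Amer. Math. Soc. Ser. B 1 (2014).

[Bes03] D. Bessis, *The dual braid monoid*, Ann. Sci. École Norm. Sup. 36 (2003).

[BFMWZ16] K.-U. Bux, M. Fluch, M. Marschler, S. Witzel, M. Zaremsky, *The braided Thompson's groups are of type $F_\infty$*, J. Reine Angew. Math. 718 (2016).

[Bia21] A. Bianchi, *Deloopings of Hurwitz spaces*, arXiv:2107.13081.

[Bri96] B. Brink, *On centralizers of reflections in Coxeter groups*, Bull. London Math. Soc. 28 (1996).

[Cla10] F. Clauwens, *The algebra of rack and quandle cohomology*, arXiv:1004.4423.

[EVW12] J. Ellenberg, A. Venkatesh, C. Westerland, *Homological stability for Hurwitz spaces and the Cohen–Lenstra conjecture over function fields, II*, arXiv:1212.0923 (withdrawn; cited for attribution only).

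[EVW16] J. Ellenberg, A. Venkatesh, C. Westerland, *Homological stability for Hurwitz spaces and the Cohen–Lenstra conjecture over function fields*, Ann. of Math. 183 (2016).

[GKRW18] S. Galatius, A. Kupers, O. Randal-Williams, *Cellular $E_k$-algebras*, arXiv:1805.07184.

[HV17] A. Hatcher, K. Vogtmann, *Tethers and homology stability for surfaces*, Algebr. Geom. Topol. 17 (2017).

[HW10] A. Hatcher, N. Wahl, *Stabilization for mapping class groups of 3-manifolds*, Duke Math. J. 155 (2010).

[KM18] A. Kupers, J. Miller, *$E_n$-cell attachments and a local-to-global principle for homological stability*, Math. Ann. 370 (2018).

[LL25] A. Landesman, I. Levy, *Homological stability for Hurwitz spaces and applications*, arXiv:2503.03861.

[LR16] J. B. Lewis, V. Reiner, *Circuits and Hurwitz action in finite root systems*, New York J. Math. 22 (2016).

[Ma26] Z. Y. Ma, *Optimal homological stability: bounding secondary terms of Cohen–Lenstra moments and $S_d$-fields over $\mathbb F_q[t]$*, arXiv:2611.23721.

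[MS76] D. McDuff, G. Segal, *Homology fibrations and the "group-completion" theorem*, Invent. Math. 31 (1976).

[Put19] A. Putman, *Partial Torelli groups and homological stability*, arXiv:1901.06624.

[RW19] O. Randal-Williams, *Homology of Hurwitz spaces and the Cohen–Lenstra heuristic for function fields*, arXiv:1906.07447.

[SW21] R. Skipper, X. Wu, *Finiteness properties for relatives of braided Higman–Thompson groups*, arXiv:2103.14589.

[WY19] P. Wegener, S. Yahiatene, *A note on non-reduced reflection factorizations of Coxeter elements*, arXiv:1901.05781.

[WY21] P. Wegener, S. Yahiatene, *Reflection factorizations and quasi-Coxeter elements*, arXiv:2110.14581.
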